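\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\MM}{\mathbb M}
\newcommand{\U}{\mathcal U}
\newcommand{\Y}{\mathcal Y}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathfrak J}
\newcommand{\g}{\mathfrak g}
\newcommand{\dd}{\mathfrak d}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\se}{\mathsf e}
\newcommand{\sff}{\mathsf f}
\newcommand{\sh}{\mathsf h}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
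\DeclareMathOperator{\Sh}{Sh}

\begin{document}

\title[From quantum toroidal algebras to affine Yangians]
{An elementary construction of homomorphisms from quantum toroidal algebras to affine Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bershtein and Tsymbaliuk constructed a homomorphism from the completed quantum toroidal
algebra of $\ssl_m$, with a parameter near an $mn$-th root of unity, to the completed
affine Yangian of $\ssl_{mn}$. Their two proofs obtain the Serre relations indirectly,
from flatness and faithful Fock modules or from shuffle realizations. We give a short
proof, for all $m,n\geq 1$, which works inside the affine Yangian and starts from its
defining relations. For $mn\geq 2$, the lowest degree term of a Serre element is a lowest
weight vector of positive weight for an integrable adjoint action of $\ssl_2$, hence is zero.
For $m=n=1$, we use a triangular basis of the antisymmetric polynomials in two variables.
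\end{abstract}

\maketitle


\section*{Introduction}

For a simple Lie algebra $\g$, Gautam and Toledano Laredo~\cite{GTL1} found explicit
formulas for a homomorphism from the quantum loop algebra of $\g$ to the graded completion
of its Yangian. Their proof extends to a Kac--Moody algebra if its rank two subalgebras are
finite dimensional and its Yangian satisfies the PBW theorem. The analogue for the quantum
toroidal algebra and the affine Yangian of $\gl_1$ is due to Tsymbaliuk~\cite{T1}.
Bershtein and Tsymbaliuk~\cite[Theorem 3.1]{BT} then allowed one of the parameters to lie
near a root of unity $\omega$, and obtained homomorphisms
  $$\Phi^{\omega}_{m,n}\colon \wh{\U}^{(m),\omega}_{\hbar_1,\hbar_2}
    \longrightarrow \wh{\Y}^{(mn)}_{\hbar_1,\hbar_2}\qquad (m,n\geq 1)$$
from the completed quantum toroidal algebra of $\ssl_m$ to the completed affine Yangian
of $\ssl_{mn}$ (with $\ssl_1$ read as $\gl_1$).

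The hard part of their theorem is the compatibility with the \emph{Serre relations}, for
which~\cite{BT} offers two arguments. The first uses the classical limits computed
in~\cite{T2} to prove flatness and the faithfulness of a sum of tensor products of Fock
modules, and then constructs intertwiners between these modules. The second uses Negu\c{t}'s
shuffle realizations of the positive halves of both algebras: see~\cite{Neg1,Neg2} for the
toroidal side, while the Yangian side is cited in~\cite{BT} as a personal communication.
Each argument thus rests on a description of the whole affine Yangian, or of its positive half.

In this paper, we prove the same theorem (Theorem~\ref{main}) without any such description.
We need no flatness, PBW theorem or triangular decomposition for the affine Yangian, no Fock
modules, and no shuffle isomorphism. We never divide by $\hbar_1$ or $\hbar_2$ in the
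Yangian, so torsion plays no role. The main observation (Lemma~\ref{vanishing}) is that an
element of the completed Yangian can be tested on its \emph{lowest degree term}. On that term
the lowering operator $\Phi^\omega_{m,n}(f_{i,0})$ acts as an ordinary lowering operator of
$\ssl_2$, and the adjoint action of this $\ssl_2$ is integrable. This settles $m\geq 2$ in a
few lines. For $m=1$, we add one identity of Laurent polynomials and, if also $n=1$, a degree
count. The only structure theorem we quote is the Serre presentation of $\wh{\ssl}_{mn}$,
which is used to check continuity. The other results of~\cite{BT}, such as the injectivity
of $\Phi^\omega_{m,n}$, are neither used nor reproved.

Several ingredients are borrowed. Our treatment of the relations other than Serre's is a
condensed form of the one in~\cite{GTL1} and~\cite[Section 3.3]{BT}, including the
straightening operators and the evaluation on Drinfeld polynomials. That integrability
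forces Serre relations is a known principle, see~\cite[Proposition B.1]{KMPY}. The
reduction to one family of Serre elements by means of Cartan currents is
Levendorskii's~\cite{L}, see also~\cite[Section 2]{GTL2}. The null families of
Section~\ref{section null} are an unsymmetrized form of the kernel of the shuffle map in
degree three, and Proposition~\ref{null vanishing} adapts the familiar fact that the radical
of a Hopf pairing is stable under the lowering operators. For the relation between such
kernels and wheel conditions, see~\cite{E,Neg3}. To our knowledge, the use of the lowest
degree term in place of a faithful family of modules, and the arguments of
Sections~\ref{section m=1} and~\ref{section N=1}, have not appeared before.

The plan of the paper is the following.

$\bullet$
In Section~\ref{section definitions}, we write the relations of both algebras in a form
which is uniform in $m$ and $n$.

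$\bullet$
In Section~\ref{section main}, we state the theorem and deduce all the relations except
Serre's from a single substitution rule.

$\bullet$
In Section~\ref{section Serre}, we prove the Serre relations.

$\bullet$
In Section~\ref{section completion}, we extend the homomorphism to the completion.


\section{Basic definitions}\label{section definitions}

This section recalls the two formal algebras of~\cite{BT} and their completions.
We keep the labels that their relations carry in \emph{loc.\ cit.}


\subsection{Parameters and structure functions}
$\ $

Fix $m,n\geq 1$, put $N=mn$, and let $\omega=\exp(2\pi \mathrm{k}\sqrt{-1}/N)$ with
$\gcd(\mathrm{k},n)=1$. Thus $\omega^m$ is a primitive $n$-th root of unity. The letters
$i,j$ denote elements of $[m]=\ZZ/m\ZZ$, the letters $a,b,c$ denote elements of
$[N]=\ZZ/N\ZZ$, and $\equiv$ between indices is congruence modulo $m$.
Let $R=\CC[\hbar_1,\hbar_2]$, $\wh R=\CC[[\hbar_1,\hbar_2]]$, $\hbar_3=-\hbar_1-\hbar_2$, and set
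\begin{gather*}
  (\epsilon_1,\epsilon_2,\epsilon_3)=(1,0,-1),\qquad (\kappa_1,\kappa_2,\kappa_3)=(-1,2,-1),\\
  h_s=\hbar_s/N,\qquad q_s=\omega^{\epsilon_s}e^{nh_s},\qquad q=e^{nh_2/2},\qquad
  [x]_q=\frac{q^x-q^{-x}}{q-q^{-1}}.
\end{gather*}
Let $\E(i,j)$ be the set of $s\in\{1,2,3\}$ with $j=i+\epsilon_s$ in $[m]$, and put
$C_{ij}=\sum_{s\in\E(i,j)}\kappa_s$. This is the Cartan matrix of type $A^{(1)}_{m-1}$,
or zero if $m=1$. Define $\E(a,b)$ and $C_{ab}$ in the same way for $[N]$.
The structure functions are
\begin{align*}
  P_{ab}(u,v)&=\prod_{s\in\E(a,b)}(u-v-h_s), &
  \wt P_{ab}(u,v)&=\prod_{s\in\E(a,b)}(u-v-h_s+\kappa_sh_2),\\
  Q_{ij}(z,w)&=\prod_{s\in\E(i,j)}(z-q_sw), &
  \wt Q_{ij}(z,w)&=\prod_{s\in\E(i,j)}(q^{\kappa_s}z-q^{-\kappa_s}q_sw),
\end{align*}
and the ratios $\theta_{ab}=\wt P_{ab}/P_{ab}$, $\Theta_{ij}=\wt Q_{ij}/Q_{ij}$.
Since $h_s+h_{4-s}=\kappa_sh_2$ and $q_sq_{4-s}=q^{2\kappa_s}$, the polynomials $P_{ab}$
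and $\wt P_{ab}$ are coprime, and
\begin{equation}\label{unitarity}
  \theta_{ab}(u,v)\theta_{ba}(v,u)=1,\qquad \Theta_{ij}(z,w)\Theta_{ji}(w,z)=1.
\end{equation}


\subsection{The quantum toroidal algebra}
$\ $

The $\wh R$-algebra $\U=\U^{(m),\omega}_{\hbar_1,\hbar_2}$ is topologically generated by
$e_{i,k},f_{i,k},h_{i,k}$ with $i\in[m]$, $k\in\ZZ$. Put $e_i(z)=\sum_k e_{i,k}z^{-k}$ and
  $$\psi^\pm_i(z)=\sum_k\psi^\pm_{i,k}z^{-k}=
    q^{\pm h_{i,0}}\exp\Big(\pm(q-q^{-1})\sum_{k>0}h_{i,\pm k}z^{\mp k}\Big).$$
The defining relations are
\begin{gather}
  [h_{i,k},h_{j,l}]=0,\tag{T0}\\
  [e_{i,k},f_{j,l}]=\delta_{ij}\,\frac{\psi^+_{i,k+l}-\psi^-_{i,k+l}}{q-q^{-1}},\tag{T1}\\
  Q_{ij}(z,w)e_i(z)e_j(w)=\wt Q_{ij}(z,w)e_j(w)e_i(z),\tag{T2}\\
  [h_{i,k},e_{j,l}]=b_{ij}(k)e_{j,k+l},\qquad
  b_{ij}(k)=\sum_{s\in\E(i,j)}q_s^k\,\frac{1-q^{-2k\kappa_s}}{k(q-q^{-1})},\tag{H}
\end{gather}
where $b_{ij}(0)=C_{ij}$, together with the following \emph{Serre relations}~(T6).

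\noindent
$\bullet$ \emph{Case $m\geq 2$.} For $i\neq j$ and $r=1-C_{ij}$,
  $$\Sym_{k_1,\ldots,k_r}\sum_{p=0}^r(-1)^p\qbin{r}{p}_q
    e_{i,k_1}\cdots e_{i,k_p}\,e_{j,l}\,e_{i,k_{p+1}}\cdots e_{i,k_r}=0.$$

\noindent
$\bullet$ \emph{Case $m=1$.} $\ \Sym_{k_1,k_2,k_3}[e_{0,k_1},[e_{0,k_2+1},e_{0,k_3-1}]]=0$.

\noindent
One also imposes the \emph{mirror relations}, obtained from (T2), (H), (T6) by replacing
$e$ with $f$ and reversing all products. The mirror of (T2) is (T3) of~\cite{BT}.


\subsection{The affine Yangian}
$\ $

Let $\Lambda=R[\xi_{a,r}]_{a\in[N],r\in\NN}$ be a polynomial ring, and put
  $$\xi^\circ_a(z)=\sum_{r\geq0}\xi_{a,r}z^{-r-1},\qquad \xi_a(z)=1+h_2\xi^\circ_a(z),\qquad
    x^\pm_a(u)=\sum_{r\geq0}x^\pm_{a,r}u^{-r-1}.$$
As $\theta_{ab}(z,v)\in1+h_2z^{-1}R[v][[z^{-1}]]$, there is an $R[v]$-algebra automorphism
$\lambda_b(v)$ of $\Lambda[v]$ with
  $$\lambda_b(v)\colon\ \xi_a(z)\mapsto\theta_{ab}(z,v)\xi_a(z)\quad\text{for all }a.$$
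We write $\Res$ for the coefficient of the product of the inverses of the variables in the
currents. For example, $\Res u^rv^{r'}x^+_a(u)x^+_b(v)=x^+_{a,r}x^+_{b,r'}$.

The $R$-algebra $\Y$ is generated by $x^\pm_{a,r}$ and $\xi_{a,r}$. The $\xi_{a,r}$ commute
(Y0), so $\Lambda$ maps to $\Y$, and for all $F\in R[u,v]$, $\eta\in\Lambda$ we have
\begin{gather}
  [x^+_{a,r},x^-_{b,r'}]=\delta_{ab}\,\xi_{a,r+r'},\tag{Y1}\\
  \Res F\cdot\big(P_{ab}(u,v)x^+_a(u)x^+_b(v)-\wt P_{ab}(u,v)x^+_b(v)x^+_a(u)\big)=0,\tag{Y2}\\
  \Res v^r\,\eta\, x^+_b(v)=\Res v^r\,x^+_b(v)\,\lambda_b(v)(\eta).\tag{Y3,Y4}
\end{gather}
The Serre relations (Y5) are as follows.

\noindent
$\bullet$ \emph{Case $N\geq2$.} For $a\neq b$ and $p=1-C_{ab}$,
$\ \Sym_{r_1,\ldots,r_p}\ad(x^+_{a,r_1})\cdots\ad(x^+_{a,r_p})\,x^+_{b,r}=0$.

\noindent
$\bullet$ \emph{Case $N=1$.} $\ \Sym_{r_1,r_2,r_3}[x^+_{0,r_1},[x^+_{0,r_2},x^+_{0,r_3+1}]]=0$.

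\noindent
Again one imposes the mirror relations, so $\Y$ has an anti-automorphism $\tau$ which fixes
$\xi_{a,r}$ and exchanges $x^+_{a,r}$ with $x^-_{a,r}$. Under $\Res$, we therefore have
\begin{equation}\label{straighten}
  x^\pm_b(v)\,\eta=\lambda_b(v)^{\mp1}(\eta)\,x^\pm_b(v).
\end{equation}
To compare with~\cite{BT}, take $\eta=\xi_a^\circ(z)$ in (Y3,Y4) and multiply by $P_{ab}(z,v)$:
  $$P_{ab}\,\xi^\circ_a(z)x^+_b(v)-\wt P_{ab}\,x^+_b(v)\xi^\circ_a(z)=
    h_2^{-1}(\wt P_{ab}-P_{ab})\,x^+_b(v).$$
The negative powers of $z$ give their (Y3), and the other powers give their (Y4). If
$\E(a,b)$ is empty, this says $[\xi_{a,r},x^+_{b,r'}]=0$, as do their (Y3,Y4) by induction
on $r$. Also, for non-adjacent vertices our (T2) and (Y2) are the commutation relations
which~\cite{BT} lists under (T6) and (Y5).


\subsection{Completions}
$\ $

Grade $\Y$ and $\Lambda$ by $\deg x^\pm_{a,r}=\deg\xi_{a,r}=r$ and $\deg\hbar_s=1$. Their
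completions are $\wh\Y=\wh\Y^{(N)}_{\hbar_1,\hbar_2}=\prod_d\Y_d$ and $\wh\Lambda$. Giving
the variables $u,v,\ldots$ degree one, we see that the formulas above remain valid for power
series with coefficients in $\wh\Lambda$, these coefficients being placed on the left.
Every division by $h_2$ below is carried out in $\wh\Lambda$ or in a power series ring,
before mapping to $\wh\Y$.

Let $\dd=\MM_m\otimes\CC\langle D^{\pm1},Z^{\pm1}\rangle/(DZ-\omega^mZD,\,D^n-1)$. Let
$\bar\dd=\dd\oplus\CC\mathbf{c}$ be the central extension of this Lie algebra by the cocycle
which pairs $Z^l$ only with $Z^{-l}$, and is given for $l\geq0$ by
\begin{equation}\label{cocycle}
  (M_1D^{k_1}Z^l,\,M_2D^{k_2}Z^{-l})\mapsto\tr(M_1M_2)\sum_{p=0}^{l-1}\omega^{m(pk_1+(p-l)k_2)}.
\end{equation}
The completion of $\U$ is $\wh\U=\varprojlim\U/\J^r$, where $\J$ is the kernel of the
homomorphism $\varpi\colon\U\to U(\bar\dd)$ which kills $\hbar_1,\hbar_2$ and satisfies,
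for $0<i<m$,
\begin{equation}\label{varpi}
\begin{aligned}
  e_{0,k}&\mapsto E_{m,1}D^kZ, & e_{i,k}&\mapsto E_{i,i+1}(\omega^{m-i}D)^k,\\
  f_{0,k}&\mapsto E_{1,m}Z^{-1}D^k, & f_{i,k}&\mapsto E_{i+1,i}(\omega^{m-i}D)^k.
\end{aligned}
\end{equation}
These values determine $\varpi$, because $h_{i,k}=[e_{i,k},f_{i,0}]$ modulo $\hbar_2$.
Its existence will be reproved in Section~\ref{section completion}.


\section{Main result}\label{section main}

Here we state the theorem and check the relations (T0--T3,H), following the scheme
of~\cite{GTL1,BT}.


\subsection{The homomorphism $\Phi$}
$\ $

The formulas involve the following series.

\noindent
$\bullet$ $z_a(u)=\omega^{-a}e^{nu}$.

\noindent
$\bullet$ $B_a(w)=\sum_{r\geq0}t_{a,r}w^r/r!\in h_2\Lambda[[w]]$, where
$\log\xi_a(z)=\sum_{r\geq0}t_{a,r}z^{-r-1}$.

\noindent
$\bullet$ For $a\equiv b$ with $a\neq b$ (so that $\omega^a\neq\omega^b$),
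  $$H_{aa}(u)=\frac{nu}{e^{nu/2}-e^{-nu/2}},\qquad
    H_{ab}(u)=\frac{\omega^{-a}-\omega^{-b}}{\omega^{-a}e^{nu/2}-\omega^{-b}e^{-nu/2}}.$$

\noindent
$\bullet$ $\gamma_{ab}(u)=-B_b(-\partial_u)\,\partial_u\log H_{ab}(u)$ for $a\equiv b$, and
  $$g_a(u)=\Big(\frac{nh_2}{q-q^{-1}}\Big)^{1/2}
    \exp\Big(\frac12\sum_{b\equiv a}\gamma_{ab}(u)\Big)\in\wh\Lambda[[u]].$$
Note that the degree zero part of $g_a(u)$ is $1$. For $k\in\ZZ$ and $l\neq0$, define
\begin{gather*}
  \sh_{i,0}=\sum_{a\equiv i}\xi_{a,0},\qquad
  \sh_{i,l}=\frac{n}{q-q^{-1}}\sum_{a\equiv i}\omega^{-la}B_a(ln),\\
  \se_{i,k}=\sum_{a\equiv i}\Res z_a(u)^kg_a(u)x^+_a(u),\qquad
  \sff_{i,k}=\sum_{a\equiv i}\Res z_a(u)^kg_a(u)x^-_a(u).
\end{gather*}
These are the right-hand sides of ($\Phi0$--$\Phi3$) in~\cite{BT}.

\begin{thm}[{\cite[Theorem 3.1]{BT}}]\label{main}
For all $m,n\geq1$, there is a continuous $\CC[[\hbar_1,\hbar_2]]$-algebra homomorphism
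$\Phi=\Phi^\omega_{m,n}\colon\wh\U\to\wh\Y$ which sends $h_{i,k},e_{i,k},f_{i,k}$ to
$\sh_{i,k},\se_{i,k},\sff_{i,k}$, respectively.
\end{thm}


\subsection{A substitution rule}
$\ $

All we need to know about the formulas above is contained in the next lemma.

\begin{lem}\label{substitution}
Fix $c\in[N]$ and $\kappa\in\ZZ$. Let $T(c,y,\kappa)$ be the automorphism of
$\wh\Lambda[[y]]$ which multiplies $\xi_c(z)$ by $(z-y+\kappa h_2)/(z-y)$ and fixes $y$ and
the other $\xi_a(z)$.

\noindent
(a) If $c\equiv i$, it adds $\frac{1-q^{-2k\kappa}}{k(q-q^{-1})}z_c(y)^k$ to $\sh_{i,k}$
(for $k=0$, it adds $\kappa$).

\noindent
(b) If $c\equiv a$, it multiplies $g_a(u)^2$ by
  $$\frac{H_{ac}(u-y)}{H_{ac}(u-y+\kappa h_2)}=
    \frac{q^\kappa z_a(u)-q^{-\kappa}z_c(y)}{z_a(u)-z_c(y)}
    \Big(\frac{u-y}{u-y+\kappa h_2}\Big)^{\delta_{ac}}.$$
It fixes the remaining $\sh_{i,k}$ and $g_a(u)$.
\end{lem}

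\begin{proof}[Proof of Lemma~\ref{substitution}]
Expanding the logarithm, we find that $B_c(w)$ increases by
$(e^{yw}-e^{(y-\kappa h_2)w})/w$. Setting $w=kn$ gives (a). By Taylor's formula,
$\gamma_{ac}(u)$ increases by $\log H_{ac}(u-y)-\log H_{ac}(u-y+\kappa h_2)$.
This gives (b), since $H_{ac}(u-y)$ is a constant multiple of
$(u-y)^{\delta_{ac}}e^{n(u+y)/2}/(z_a(u)-z_c(y))$.
\end{proof}

\begin{cor}\label{rho}
Let $a\equiv i$, $b\equiv j$, $z=z_a(u)$ and $w=z_b(v)$. Then
  $$\lambda_b(v)(\sh_{i,k})=\sh_{i,k}+b_{ij}(k)w^k,\qquad
    \lambda_b(v)(g_a(u))=\rho_{ab}(u,v)g_a(u),$$
where $\rho_{ab}\in\CC[[\hbar_1,\hbar_2,u-v]]$ has constant term $1$ and satisfies
  $$\rho_{ab}(u,v)^2=\frac{\Theta_{ij}(z,w)}{\theta_{ab}(u,v)},\qquad
    \rho_{ab}(u,v)\rho_{ba}(v,u)=1,\qquad\rho_{aa}(u,u)=1.$$
\end{cor}

\begin{proof}[Proof of Corollary~\ref{rho}]
The map $\lambda_b(v)$ is the product of the three maps $T(c,y,\kappa_s)$ with
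$c=b-\epsilon_s$ and $y=v+h_s$. Here $z_c(y)=q_sw$. Moreover, $c\equiv i$ means
$s\in\E(i,j)$, and $c=a$ means $s\in\E(a,b)$. So Lemma~\ref{substitution} gives everything
but the last two equalities. These follow from~\eqref{unitarity}, since a series with
constant term $1$ and square $1$ equals $1$.
\end{proof}


\subsection{Compatibility with (T0--T3,H)}\label{section easy}
$\ $

By~\eqref{straighten} and $\rho_{aa}(u,u)=1$, we have $\tau(\se_{i,k})=\sff_{i,k}$, while
$\tau(\sh_{i,k})=\sh_{i,k}$. Hence the mirror relations need no separate proof, either here
or in Section~\ref{section Serre}. The relation (T0) is clear, and (H) is the first formula
of Corollary~\ref{rho} combined with~\eqref{straighten}.

Given $a_1,\ldots,a_r\in[N]$, we abbreviate $x_p=x^+_{a_p}(u_p)$, $z_p=z_{a_p}(u_p)$,
$g_p=g_{a_p}(u_p)$ and $\rho_{pp'}=\rho_{a_pa_{p'}}(u_p,u_{p'})$, and similarly for
$P,\wt P,\theta$. Moving the factors $g_p$ to the left gives
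\begin{equation}\label{product}
  \se_{i_1,k_1}\cdots\se_{i_r,k_r}=\sum_{a_1\equiv i_1,\ldots,a_r\equiv i_r}
  \Res\ \prod_pz_p^{k_p}g_p\prod_{p<p'}\rho_{pp'}\cdot x_1\cdots x_r.
\end{equation}

\noindent
$\bullet$ \emph{The relation (T2).}
Let $a_1\equiv i$ and $a_2\equiv j$. For $s\in\E(a_1,a_2)\subset\E(i,j)$, the series
$z_1-q_sz_2=z_{a_1}(u_1)-z_{a_1}(u_2+h_s)$ is divisible by $u_1-u_2-h_s$. So $P_{12}$
divides $Q_{ij}(z_1,z_2)$, and by Corollary~\ref{rho} there is a power series $F$ with
\begin{equation}\label{gauge}
  Q_{ij}(z_1,z_2)\rho_{12}=FP_{12},\qquad \wt Q_{ij}(z_1,z_2)\rho_{21}=F\wt P_{12}.
\end{equation}
By~\eqref{product}, each pair $(a_1,a_2)$ thus contributes an instance of (Y2) to (T2).

\medskip
\noindent
$\bullet$ \emph{The relation (T1).}
Moving $g_b(v)$ to the left of $x^+_a(u)$ produces the factor $\rho_{ab}(u,v)$, and so does
moving $g_a(u)$ to the left of $x^-_b(v)$. Hence
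  $$[\se_{i,k},\sff_{j,l}]=\sum_{a\equiv i,\,b\equiv j}
    \Res z_a(u)^kz_b(v)^lg_a(u)g_b(v)\rho_{ab}(u,v)\,[x^+_a(u),x^-_b(v)].$$
By (Y1) and $\rho_{aa}(u,u)=1$, it remains to prove the identity
\begin{equation}\label{Cartan identity}
  \sum_{a\equiv i}\Res z_a(u)^kg_a(u)^2\xi^\circ_a(u)=
  \frac{\psi^+_{i,k}-\psi^-_{i,k}}{q-q^{-1}}
\end{equation}
in $\wh\Lambda$, where the series $\psi_i^\pm$ are now formed from the $\sh_{i,l}$.

Choose finitely many variables $y_{a,p}$ for each $a$, and define a graded homomorphism by
$\ev\xi_a(z)=\prod_p(z-y_{a,p}+h_2)/(z-y_{a,p})$. Modulo $h_2$, it sends $\xi_{a,r}$ to
$\sum_py_{a,p}^r$. Power sums in sufficiently many variables are algebraically independent,
and the numbers of variables are arbitrary. So no element of $\Lambda\setminus h_2\Lambda$
is killed by all the maps $\ev$. Therefore these maps separate the elements of $\wh\Lambda$.

Now $\ev$ is the product of the maps $T(a,y_{a,p},1)$ followed by setting all $\xi_{a,r}=0$.
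By Lemma~\ref{substitution}(a), the series $\ev\psi_i^\pm(z)$ are the expansions at
$z=\infty$ and $z=0$ of
  $$\Psi(z)=\prod_{a\equiv i}\prod_p\frac{qz-q^{-1}z_a(y_{a,p})}{z-z_a(y_{a,p})}.$$
By Lemma~\ref{substitution}(b), for $a\equiv i$ we have
$\ev(g_a(u)^2)\ev(\xi_a(u))=\frac{nh_2}{q-q^{-1}}\Psi(z_a(u))$. The partial fraction
expansion of $\ev\xi_a(u)$ shows that the left-hand side of~\eqref{Cartan identity}
evaluates to
  $$\frac1{q-q^{-1}}\sum_{a\equiv i}\sum_p
    \operatorname*{res}_{u=y_{a,p}}z_a(u)^k\,\Psi(z_a(u))\,n\,du.$$
Since $n\,du=dz/z$ for $z=z_a(u)$, the double sum is the sum of the residues of
$z^{k-1}\Psi(z)dz$ at the poles of $\Psi$. By the residue theorem it equals
$\ev(\psi^+_{i,k}-\psi^-_{i,k})$. This proves~\eqref{Cartan identity}.


\section{The Serre relations}\label{section Serre}

In this section, we prove that the elements $\se_{i,k}$ satisfy (T6).


\subsection{A vanishing criterion}
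$\ $

\begin{lem}\label{vanishing}
Let $N\geq2$, and let $J\subset[N]$ satisfy $C_{ab}=0$ for all distinct $a,b\in J$. Put
$e=\sum_{a\in J}x^+_{a,0}$, $f=\sum_{a\in J}x^-_{a,0}$, $h=\sum_{a\in J}\xi_{a,0}$.
Suppose that $S\in\wh\Y$ commutes with some element of $f+\wh\Y_{\geq1}$, and that
$[h,S]=\mu S$ with $\mu>0$. Then $S=0$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{vanishing}]
We first show that $\ad x^+_{a,0}$ is locally nilpotent on $\Y$. The elements killed by a
power of this derivation form a subalgebra $\Y'$, which contains $X$ whenever it contains
$[x^+_{a,0},X]$. By (Y5), it contains $x^+_{b,r}$ for $b\neq a$. The relation (Y2) with $b=a$
and $F=(u^r-v^r)/(u-v)$ reads
  $$[x^+_{a,r},x^+_{a,0}]=h_2\sum_{p+p'=r-1}x^+_{a,p}x^+_{a,p'},$$
so $x^+_{a,r}\in\Y'$ by induction on $r$. By~\eqref{straighten}, $[x^+_{a,0},\xi_{b,r}]$ lies
in the subalgebra generated by the $x^+_{a,p}$ and the $\xi_{b,r'}$ with $r'<r$, so
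$\xi_{b,r}\in\Y'$ by induction. Finally $x^-_{b,r}\in\Y'$ by (Y1). Thus $\Y'=\Y$.

The $x^+_{a,0}$ with $a\in J$ commute, so $\ad e$ is locally nilpotent too, and $(e,h,f)$
is an $\ssl_2$-triple of degree zero. If $S\neq0$, let $S_d\in\Y_d$ be its lowest nonzero
homogeneous component. Then $[f,S_d]=0$ and $[h,S_d]=\mu S_d$, which gives
  $$(\ad f)(\ad e)^kS_d=-k(\mu+k-1)(\ad e)^{k-1}S_d\qquad(k\geq1).$$
Hence $(\ad e)^kS_d\neq0$ for all $k$, a contradiction.
\end{proof}


\subsection{The case $m\geq2$}
$\ $

Fix $i\neq j$ and let $r=1-C_{ij}$. Define an $\wh R$-linear map $S$ on Laurent polynomials by
  $$S(z_1^{k_1}\cdots z_r^{k_r}w^l)=\sum_{p=0}^r(-1)^p\qbin{r}{p}_q
    \se_{i,k_1}\cdots\se_{i,k_p}\,\se_{j,l}\,\se_{i,k_{p+1}}\cdots\se_{i,k_r}.$$
We must show that $S(\chi w^l)=0$ for all $l$ and all symmetric $\chi(z_1,\ldots,z_r)$.

Write $\se,\sff,\sh$ for $\se_{i,0},\sff_{i,0},\sh_{i,0}$, and put $\se'=\se_{j,l}$.
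By (T1) and (H), we have $[\se',\sff]=0$ and $[\se^p,\sff]=[p]_q\se^{p-1}[\sh+p-1]_q$. Hence
  $$[\se^p\se'\se^{r-p},\sff]=[p]_q\,\se^{p-1}\se'\se^{r-p}[\sh+r-p]_q
    +[r-p]_q\,\se^p\se'\se^{r-p-1}[\sh+r-p-1]_q.$$
Since $\qbin{r}{p+1}_q[p+1]_q=\qbin{r}{p}_q[r-p]_q$, the alternating sum telescopes and
$[S(w^l),\sff]=0$. Also $[\sh,S(w^l)]=(r+1)S(w^l)$. As $m\geq2$,
Lemma~\ref{vanishing} applies to $J=\{a:a\equiv i\}$ and gives $S(w^l)=0$.

Next, (H) implies
  $$[\sh_{i,k},S(\chi w^l)]=b_{ii}(k)\,S\big((z_1^k+\cdots+z_r^k)\chi w^l\big)
    +b_{ij}(k)\,S(\chi w^{k+l}),$$
and $b_{ii}(k)=[2k]_q/k$ is invertible in $\wh R$ for $k\neq0$. So the set of $\chi$ such
that $S(\chi w^l)=0$ for all $l$ is an $\wh R$-module which contains $1$ and is stable under
multiplication by these power sums. They generate the ring of symmetric Laurent
polynomials, and (T6) follows.


\subsection{Null families}\label{section null}
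$\ $

Fix $a_1,a_2,a_3\in[N]$ and use the abbreviations of~\eqref{product}. A \emph{family} is a
collection $\phi=(\phi_\pi)$ of elements of $\wh R[[u_1,u_2,u_3]]$ indexed by the six
orderings $\pi=\pi_1\pi_2\pi_3$ of $\{1,2,3\}$. For $F\in\wh\Lambda[[u_1,u_2,u_3]]$, put
  $$X(F\phi)=\sum_\pi\Res F\phi_\pi\,x_{\pi_1}x_{\pi_2}x_{\pi_3},\qquad
    \Sh(\phi)=\sum_\pi\phi_\pi\prod_{k<l,\ \pi_k>\pi_l}\theta_{\pi_k\pi_l}.$$
We call $\phi$ \emph{null} if $\Sh(\phi)=0$. Thus a null family is one for which $X(\phi)$
would vanish if we were allowed to divide (Y2) by $P_{ab}$. By~\eqref{unitarity}, nullity
does not depend on the numbering of the three letters. The $\theta_{pp'}$ are homogeneous of
degree zero, so the homogeneous components of a null family are null families of polynomials.

Call a family \emph{elementary} if it is supported on two orderings $\cdots pp'\cdots$ and
$\cdots p'p\cdots$ which differ by an adjacent transposition, with values $GP_{pp'}$ and
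$-G\wt P_{pp'}$ for some $G$. An elementary family $\phi$ is null, and $X(F\phi)=0$ for all
$F$ by (Y2).

\begin{prop}\label{null vanishing}
Let $N\geq2$. If $N=3$, assume that $a_1,a_2,a_3$ are not all distinct. Then $X(F\phi)=0$
for every null family $\phi$ and every $F$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{null vanishing}]
Expanding $F$ into monomials in the $u_p$ and $\phi$ into homogeneous components, we may
assume that $F=1$ and $\phi_\pi\in R[u_1,u_2,u_3]$. We claim that $[X(\phi),x^-_{c,0}]=0$
for every $c$.

By (Y1), this commutator is a sum over the $p$ with $a_p=c$. In the $p$-th term, $x_p$ is
replaced by $\xi^\circ_c(u_p)$. We show that each term vanishes, and may assume that $p=1$.
Moving $\xi^\circ_c(u_1)=(\xi_c(u_1)-1)/h_2$ to the left of $x_{p'}$ multiplies $\xi_c(u_1)$
by $\theta_{p'1}$, expanded in $u_1^{-1}$, while the constant $-1$ contributes no residue.
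So our term is $\Res(\phi'x_2x_3+\phi''x_3x_2)$, where $\phi',\phi''\in\Lambda[u_2,u_3]$
are given by
\begin{align*}
  h_2\phi'&=\Res_{u_1}\xi_c(u_1)\,(\phi_{123}+\theta_{21}\phi_{213}+\theta_{21}\theta_{31}\phi_{231}),\\
  h_2\phi''&=\Res_{u_1}\xi_c(u_1)\,(\phi_{132}+\theta_{31}\phi_{312}+\theta_{21}\theta_{31}\phi_{321}).
\end{align*}
Nullity gives $\phi'+\theta_{32}\phi''=0$, that is, $\phi'\wt P_{23}+\phi''P_{23}=0$ in the
polynomial ring $\Lambda[u_2,u_3]$. By coprimality, $(\phi',\phi'')$ is a multiple of
$(P_{23},-\wt P_{23})$, and the term vanishes by (Y2). This proves the claim.

It remains to find $c$ with $\mu=\sum_pC_{c,a_p}>0$, and to apply Lemma~\ref{vanishing}
with $J=\{c\}$. If two of the $a_p$ are equal, their common value gives $\mu\geq2$.
Otherwise $N\geq4$, so some $c=a_p$ has at most one neighbor among the other two, and $\mu\geq1$.
\end{proof}


\subsection{The case $m=1$, $n\geq2$}\label{section m=1}
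$\ $

Let $m=1$, with $n$ arbitrary for the moment. Expanding the commutators, we see that (T6)
asks for the map $z_1^{k_1}z_2^{k_2}z_3^{k_3}\mapsto\se_{0,k_1}\se_{0,k_2}\se_{0,k_3}$ to kill
$\chi\sigma$ for every symmetric Laurent polynomial $\chi$, where
  $$\sigma=\frac{z_2}{z_3}-\frac{z_3}{z_2}-\frac{z_1}{z_2}+\frac{z_2}{z_1}.$$
Given $a_1,a_2,a_3$, attach to a Laurent polynomial $L$ the family
  $$L^\sharp_\pi=L(z_{\pi_1},z_{\pi_2},z_{\pi_3})\,
    \rho_{\pi_1\pi_2}\rho_{\pi_1\pi_3}\rho_{\pi_2\pi_3}.$$
By~\eqref{product} and a relabeling of the variables, the image of $\chi\sigma$ is
$\frac16\sum_{a_1,a_2,a_3}X(g_1g_2g_3\chi\,\sigma^\sharp)$. It thus suffices to prove that
\begin{equation}\label{goal}
  X(g_1g_2g_3\chi\,\sigma^\sharp)=0\quad\text{for all }a_1,a_2,a_3.
\end{equation}

\begin{lem}\label{torsion}
Put $W=\sum_{p\neq p'}z_p/z_{p'}-\sum_s(q_s+q_s^{-1})$. Then $W\sigma^\sharp$ is a sum of
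elementary families. In particular, $\sigma^\sharp$ is null.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{torsion}]
Let
  $$A=\frac{z_1+z_2+z_3}{z_2^2z_3^2}+\frac1{z_1z_2z_3},\qquad
    A'=\frac{z_1+z_2+z_3}{z_1^2z_2^2}+\frac1{z_1z_2z_3}.$$
Multiplying out, we get
\begin{gather*}
  z_2^2z_3A-z_1^2z_2A'=\sigma,\qquad z_2z_3^2A-z_1z_2^2A'=-\sigma,\\
  (z_2^3-z_3^3)A-(z_1^3-z_2^3)A'=\sigma\sum_{p\neq p'}z_p/z_{p'}.
\end{gather*}
Since $Q_{00}(z,w)=z^3-(\sum_sq_s)z^2w+(\sum_sq_s^{-1})zw^2-w^3$, these equalities combine to
  $$W\sigma=Q_{00}(z_2,z_3)A-Q_{00}(z_1,z_2)A'.$$
Now $A$ is symmetric in $z_2,z_3$, while $A'$ is symmetric in $z_1,z_2$, and
$Q_{00}(w,z)=-\wt Q_{00}(z,w)$. By~\eqref{gauge}, each of the two terms on the right
therefore gives a sum of three elementary families. Finally, $W$ is symmetric and nonzero,
so $(W\sigma)^\sharp=W\sigma^\sharp$ and $\Sh(\sigma^\sharp)=0$.
\end{proof}

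Now let $n\geq2$. Proposition~\ref{null vanishing} gives~\eqref{goal}, unless $n=3$ and
the $a_p$ are distinct. In that case, the power series $W$ has constant term
$3(\omega+\omega^2)-2(1+\omega+\omega^2)=-3$. It is then invertible, so $\sigma^\sharp$ is
itself a sum of elementary families, and~\eqref{goal} holds again.


\subsection{The case $m=n=1$}\label{section N=1}
$\ $

We identify a series $\phi(u_1,u_2,u_3)$ with the family
$\phi_\pi=\phi(u_{\pi_1},u_{\pi_2},u_{\pi_3})$, and put
  $$\alpha=u_1-u_2,\qquad\beta=u_2-u_3,\qquad P(u)=(u-h_1)(u-h_2)(u-h_3).$$
Here $\theta_{pp'}=1+2h_1h_2h_3/P(u_p-u_{p'})$. The polynomials
  $$\nu=\alpha^2+\alpha\beta+\beta^2,\qquad\Delta=(\alpha-\beta)(2\alpha+\beta)(\alpha+2\beta)$$
are symmetric in $u_1,u_2,u_3$. A series in $\alpha,\beta$ will be called \emph{odd} if it
changes sign when $\alpha$ and $\beta$ are exchanged. Writing $\rho_{00}(u,v)=\rho(u-v)$, we have
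  $$\sigma^\sharp=2(\sinh\beta-\sinh\alpha)\,\rho(\alpha)\rho(\beta)\rho(\alpha+\beta).$$
This series is odd, and it is null by Lemma~\ref{torsion}. Since $g_1g_2g_3\chi$ is
symmetric, \eqref{goal} follows by applying the next result to the homogeneous components
of $\sigma^\sharp$.

\begin{prop}\label{rank one}
If $\phi\in R[\alpha,\beta]$ is odd and null, then $X(F\phi)=0$ for every symmetric $F$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{rank one}]
Call a polynomial \emph{negligible} if it is null and satisfies the conclusion. The
negligible polynomials form a module over $K=R[\nu]$. As $\alpha+2\beta$ is symmetric in
$u_1,u_2$, and $2\alpha+\beta$ is symmetric in $u_2,u_3$, each polynomial
  $$\phi_k=P(\alpha)(\alpha+2\beta)^k-P(\beta)(2\alpha+\beta)^k\qquad(k\geq0)$$
is a sum of elementary families, hence negligible. So is $\alpha-\beta=u_1-2u_2+u_3$: the
conclusion for it is (Y5), and it is null because
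$\phi_0=(\nu+h_1h_2+h_1h_3+h_2h_3)(\alpha-\beta)$.

Let $\zeta=e^{2\pi\sqrt{-1}/3}$, and embed the $K$-algebra $R[\alpha,\beta]$ into
$K[t^{\pm1}]$ by
  $$\alpha=\zeta t+\zeta^{-1}\nu/(3t),\qquad\beta=t+\nu/(3t).$$
A form $G(\alpha,\beta)$ of degree $d$ becomes $G(\zeta,1)t^d$ plus lower powers of $t$.
The odd polynomials have the $K$-basis $(\alpha-\beta)(\alpha+\beta)^{d-1}$, $d\geq1$, whose
$d$-th member has degree $d$ in $t$ and leading coefficient in $\CC^\times$. By
triangularity, any sequence of odd polynomials with this property is a basis. We take
  $$b_1=\alpha-\beta,\qquad b_2=\alpha^2-\beta^2,\qquad
    b_d=\begin{cases}\Delta^{d/3}&\text{if }d\in3+6\NN,\\
    \phi_{d-3}&\text{for all other }d\geq4.\end{cases}$$
Indeed, the coefficient of $t^{k+3}$ in $\phi_k$ is $(\zeta+2)^k-(2\zeta+1)^k$. It is nonzero
unless $6$ divides $k$, because $(2\zeta+1)/(\zeta+2)=e^{\pi\sqrt{-1}/3}$.

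Subtracting a negligible polynomial, we may therefore assume that $\phi=\gamma b_2+\delta$,
where $\gamma\in K$ and $\delta\in\Delta K[\Delta^2]$. Both $\gamma$ and $\delta$ are
symmetric, so nullity reads
  $$\gamma\Sh(b_2)+\delta\Sh(1)=0.$$
Let $t\to\infty$. Each $u_p-u_{p'}$ has degree exactly one in $t$, so $\theta_{pp'}\to1$.
Hence $\Sh(1)\to6$ and $\gamma\Sh(b_2)=O(t^2)$. A nonzero $\delta$ has degree at least three
in $t$, so $\delta=0$.

It remains to see that $\Sh(b_2)\neq0$. The sum of $(b_2)_\pi$ over the three orderings in
which $1$ precedes $2$ is $2(u_1-u_2)(u_1+u_2-2u_3)$, and the other three give its negative.
As $u_3\to\infty$, we have $\theta_{31},\theta_{32}=1+O(u_3^{-3})$, and so
  $$\Sh(b_2)=2(u_1-u_2)(u_1+u_2-2u_3)(1-\theta_{21})+O(u_3^{-1})\neq0.$$
Thus $\gamma=0$ as well.
\end{proof}


\section{Passing to the completion}\label{section completion}

Sections~\ref{section main} and~\ref{section Serre} give a homomorphism
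$\Phi\colon\U\to\wh\Y$. In this section, we check that $\Phi(\J)\subset\wh\Y_{\geq1}$.


\subsection{The degree zero part of $\Y$}
$\ $

Let $\wh\gl_N=\MM_N[x^{\pm1}]\oplus\CC\mathbf{c}$, with the cocycle
$(M_1x^l,M_2x^{l'})\mapsto l\delta_{l,-l'}\tr(M_1M_2)$. We use the following classical
result (\cite{GK}; see~\cite[Theorems 7.4 and 9.11]{K}). For $N\geq2$, the Lie algebra
$\ssl_N[x^{\pm1}]\oplus\CC\mathbf{c}$ is presented by the Chevalley--Serre relations of type
$A^{(1)}_{N-1}$. Its raising generators are $E_{N,1}x$ and $E_{a,a+1}$, and its lowering
generators are $E_{1,N}x^{-1}$ and $E_{a+1,a}$, where $0<a<N$.

The algebra $\Y_0=\wh\Y/\wh\Y_{\geq1}$ is presented by the generators and relations of $\Y$
of degree zero. For $N\geq2$, these are the Chevalley--Serre relations. For $N=1$, they are
the relations of the Heisenberg algebra spanned by $x,x^{-1},\mathbf{c}$. In both cases, the
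PBW theorem for Lie algebras gives an embedding $\iota\colon\Y_0\hookrightarrow U(\wh\gl_N)$
which sends the $x^\pm_{a,0}$ to the generators just listed.


\subsection{End of the proof of Theorem~\ref{main}}
$\ $

The algebra $\dd$ acts on $V=\CC^m[Z^{\pm1}]$, with $D$ acting on $\CC^mZ^p$ by
$\omega^{mp}$. Put $x=Z^n$. Since $\omega^m$ is a primitive $n$-th root of unity, the
polynomials in $D$ include the projections onto the $n$ summands $\CC^m[x^{\pm1}]Z^p$, and so
  $$\dd\simeq\operatorname{End}_{\CC[x^{\pm1}]}(V)\simeq\MM_N[x^{\pm1}].$$
To fix the second isomorphism, let $\varepsilon_1,\ldots,\varepsilon_m$ be the standard basis
of $\CC^m$, put $v_{i-m(p+1)}=\varepsilon_iZ^p$, and use the $\CC[x^{\pm1}]$-basis
$v_{1-N},\ldots,v_0$ of $V$. Let $\Pi$ be the coordinate projection onto $\CC^m[Z]=\CC^N[x]$.
Both~\eqref{cocycle} and the cocycle of $\wh\gl_N$ are equal to
  $$(M,M')\mapsto\tr\big(\Pi M(1-\Pi)M'\Pi-\Pi M'(1-\Pi)M\Pi\big),$$
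as one sees by computing the trace in the basis $\{v_t\}$. Hence $\bar\dd\simeq\wh\gl_N$.

The matrix $\iota(x^+_{a,0})$ sends $v_{t+1}$ to $v_t$, and $\iota(x^-_{a,0})$ sends $v_t$ to
$v_{t+1}$, for $t$ in the class $a$ modulo $N$. They kill the other basis vectors. The images
of $e_{i,k}$ and $f_{i,k}$ in~\eqref{varpi} act by $v_{t+1}\mapsto\omega^{-kt}v_t$ and
$v_t\mapsto\omega^{-kt}v_{t+1}$ for $t\equiv i$, and kill the other basis vectors. They are
therefore equal to $\iota\big(\sum_{a\equiv i}\omega^{-ka}x^\pm_{a,0}\big)$, and these sums
are the degree zero parts of $\se_{i,k}$ and $\sff_{i,k}$.

It follows that $\varpi$ is the composition of $\Phi$, the projection $\wh\Y\to\Y_0$, and
$\iota$. As $\iota$ is injective, $\J=\Phi^{-1}(\wh\Y_{\geq1})$. Thus
$\Phi(\J^r)\subset\wh\Y_{\geq r}$ for all $r$, and $\Phi$ extends continuously to $\wh\U$.
Theorem~\ref{main} is proved. \qed


\end{document}
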